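\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}

\def\cI{\mathscr{I}}
\def\cF{\mathscr{F}}
\def\cN{\mathscr{N}}
\def\cO{\mathscr{O}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{conj}[lemm]{Conjecture}

\begin{document}
\title[Frobenius kernels and syzygies]{Frobenius kernels and syzygies of abelian varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(A,L)$ be a polarized abelian variety of dimension $g\geq 1$ over an algebraically closed field $k$. The classical theorems on the powers of $L$ hold in every characteristic: $L^2$ has no base points, $L^3$ is very ample, and $L^{p+3}$ satisfies property $(N_p)$ (see \cite{C}). Here $(N_0)$ is projective normality, $(N_1)$ asks in addition that the homogeneous ideal be generated by quadrics, and $(N_p)$ asks that the syzygies stay linear for $p$ steps. We write $(N_{-1})$ for basepoint-freeness. The letter $p$ will always denote this index, never the characteristic.

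For $L$ itself, these properties are controlled by the basepoint-freeness threshold of Jiang and Pareschi \cite{JP},
$$\beta(L):=\inf\{t\in\mathbb Q_{>0}\mid h^1_{\cI_o,L}(t)=0\},$$
where $h^1_{\cI_o,L}$ is the cohomological rank function of the ideal sheaf of the origin $o$. Indeed, Caucci \cite{C} showed in arbitrary characteristic that $\beta(L)<\frac1{p+2}$ implies $(N_p)$.

One expects the only obstruction to a small threshold to be an abelian subvariety of small degree. Set
$$\lambda(L):=\min_{B}\frac{(L^{\dim B}\cdot B)^{1/\dim B}}{\dim B},$$
where $B$ runs through the nonzero abelian subvarieties of $A$. The following is Caucci's form \cite{C} of a question of Ito \cite{Ito1} and Lozovanu \cite{Loz}.

\begin{conj}\label{conj}
Every polarized abelian variety satisfies $\beta(L)\leq 1/\lambda(L)$.
\end{conj}

Over $\mathbb C$, Jiang \cite{J} proved that $\lambda(L)>2(p+2)$ implies $\beta(L)<\frac1{p+2}$. His proof rests on Nadel vanishing, subadjunction and the generic vanishing theorem of Green and Lazarsfeld. None of these is available in the required form in positive characteristic. The difference is a real one for questions of this kind. Fujita's freeness conjecture, for which a linear bound \cite{Han} and a full proof \cite{OAI} over $\mathbb C$ have recently appeared, fails with any constant for surfaces in positive characteristic \cite{GZZ}.

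We show that on abelian varieties, in every characteristic, the degrees of abelian subvarieties determine $\beta(L)$ up to a factor logarithmic in the dimension. Write $H_g:=1+\frac12+\cdots+\frac1g\leq 1+\log g$. Our main results are as follows.

\begin{theo}\label{main}
Let $(A,L)$ be a polarized abelian variety of dimension $g$ over an algebraically closed field of any characteristic. Then
$$\frac{1}{e\,\lambda(L)}<\beta(L)\leq\frac{2H_g}{\lambda(L)}.$$
In particular, if $p\geq -1$ and
$$(L^{\dim B}\cdot B)>\big(2H_g(p+2)\dim B\big)^{\dim B}$$
for every nonzero abelian subvariety $B$ of $A$, then $L$ satisfies property $(N_p)$.
\end{theo}

The lower bound is elementary and well known, so the content of the theorem is the upper bound. No assumption of ordinarity, separability or genericity is made. For simple abelian varieties the constant is slightly better.

\begin{theo}\label{simple}
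If $A$ is simple, then $\beta(L)\leq (1+H_g)/\lambda(L)$. In particular, $L$ satisfies property $(N_p)$ as soon as
$$h^0(A,L)\geq\big(e(p+2)(2+\log g)\big)^g.$$
\end{theo}

This has a consequence for theta divisors, which applies also to infinitesimal subgroups.

\begin{coro}\label{theta}
Let $(A,\Theta)$ be a simple principally polarized abelian variety of dimension $g$. A finite subgroup scheme of $A$ contained in a translate of $\Theta$ has order less than $\big(e(2+\log g)\big)^g$.
\end{coro}

These results do not prove Conjecture \ref{conj}. The factor $H_g$ cannot be removed by sharpening the estimates in our argument (see Remark \ref{limit}). Over $\mathbb C$, Theorem \ref{main} is weaker than Jiang's theorem, and it is in positive characteristic that it is new.

\begin{rema}
Let us compare with some earlier results.

Over $\mathbb C$, Ito proved Conjecture \ref{conj} for $g\leq 3$, and in all dimensions he proved the criterion with a factor $g$ where Theorem \ref{main} has $2H_g$ \cite{Ito2}. Iyer \cite{Iy} proved projective normality for simple $A$ with $h^0(A,L)>2^gg!$. Bounds of this type require $\exp(\Omega(g\log g))$ sections, whereas Theorem \ref{simple} requires $\exp(O(g\log\log g))$ for fixed $p$.

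For general members of the moduli space, exponential bounds were obtained by Lazarsfeld, Pareschi and Popa \cite{LPP} and by Ito \cite{Ito3,Ito4}. They do not apply to a prescribed abelian variety.

In positive characteristic we know of no earlier criterion, valid for all polarized abelian varieties, which comes within a factor $o(g)$ of Conjecture \ref{conj}.

A bound of the shape $\exp(O(g\log\log g))$ was obtained by Nagy, Pach and Tomon \cite{NPT}, by different methods, for irredundant coverings of an abelian group by $g$ cosets. That problem is a combinatorial relative of Corollary \ref{theta}.
\end{rema}

The proof has two steps. First we multiply sections vanishing to high order at $o$ until the product spans the socle of the coordinate ring of a Frobenius kernel. By infinitesimal translations, this one section forces the restriction map to the whole kernel to be surjective, which takes the place of Nadel vanishing. Then we find a nonzero quotient of $A$ on which enough such sections exist, by an extremal argument on sums of subvarieties.

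Several ideas come from earlier work. Separation of Frobenius powers of a maximal ideal was studied by Musta\c t\u a and Schwede \cite{MS}. The orders of vanishing that we estimate are essentially the successive minima of Ambro and Ito \cite{AI}. Differentiating sections is the technique of Ein, K\"uchle and Lazarsfeld \cite{EKL}, and combining it with the group law goes back to zero estimates \cite{Ph} and to Nakamaye \cite{Na}. Our use of stabilizers is modelled on Kneser's addition theorem.

\section{General results}

Subvarieties are closed and integral, and points are closed. We write $\equiv$ for numerical equivalence, $t_x$ for the translation by $x$, $[n]$ for multiplication by $n$, and $\fm$ for the maximal ideal at the origin.

\subsection{Twisted sheaves and quotients}\label{facts}

A coherent sheaf $\cF$ on $A$ is IT$^0$ if $H^i(A,\cF\otimes P)=0$ for all $i>0$ and all $P\in\Pic^0(A)$. Equivalently, $R^i\Phi(\cF)=0$ for $i>0$, where $\Phi$ is the Fourier--Mukai functor. If $D$ is a $\mathbb Q$-divisor class, we say that $\cF\langle D\rangle$ is IT$^0$ if $[n]^*\cF\otimes M$ is IT$^0$, where $n$ is sufficiently divisible and $M\equiv n^2D$. The number $h^i_{\cF,L}(t)$ is $n^{-2g}h^i(A,[n]^*\cF\otimes M)$ for a general $M\equiv n^2tL$.

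The following facts hold in any characteristic.
\begin{itemize}
\item[(1)] For $t\in\mathbb Q_{>0}$, we have $\beta(L)<t$ if and only if $\cI_o\langle tL\rangle$ is IT$^0$ (\cite[Lemma 3.3]{C}).
\item[(2)] If $p\geq-1$ and $\beta(L)<\frac1{p+2}$, then $L$ satisfies $(N_p)$ (\cite[Theorem 1.1]{C}, and the introduction there for $p=-1$).
\item[(3)] If $f$ is an isogeny onto $A$, separable or not, then $R^i\Phi(f^*\cF)=\hat f_*R^i\Phi(\cF)$ (\cite[(3.4)]{Muk}). Hence $\cF\langle D\rangle$ is IT$^0$ if and only if $(f^*\cF)\langle f^*D\rangle$ is.
\item[(4)] Being IT$^0$ is preserved by translations, by extensions with a fixed twist, and by exterior tensor products. A sheaf of finite length is IT$^0$ with any twist.
\end{itemize}
The invariants $\beta$ and $\lambda$ extend to ample $\mathbb Q$-divisor classes, with $\beta(cL)=\beta(L)/c$ and $\lambda(cL)=c\lambda(L)$.

Let $B\subsetneq A$ be an abelian subvariety and $\pi:A\to\overline A:=A/B$ the quotient map. Let $C$ be the complement of $B$ with respect to $L$ (\cite[\S19]{Mum}). The addition map $\mu:B\times C\to A$ is an isogeny with $\mu^*L\equiv L|_B\boxtimes L|_C$, and $\rho:=\pi|_C:C\to\overline A$ is an isogeny. The \emph{quotient polarization} is the ample $\mathbb Q$-divisor class $\overline L$ on $\overline A$ such that $\rho^*\overline L\equiv L|_C$. The next lemma is a form of the induction on abelian subvarieties used in \cite{Ito2} and \cite{J}. We put $\beta(L|_B)=0$ if $B=0$.

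\begin{lemm}\label{quotient}
We have $\beta(L)\leq\max\{\beta(L|_B),\beta(\overline L)\}$.
\end{lemm}

\begin{proof}
Let $t$ be a rational number larger than the right-hand side, and consider
$$0\to\cI_B\to\cI_o\to\cI_{o,B}\to0,$$
where $\cI_{o,B}$ is the ideal of the origin in $B$. By the facts above, it is enough to show that $\mu^*\cI_B$ and $\mu^*\cI_{o,B}$ are IT$^0$ after twisting by $t\mu^*L$.

The first sheaf is $\cO_B\boxtimes\rho^*\cI_{o,\overline A}$, so this follows from $t>\beta(\overline L)$. Let $K=\ker\rho=B\cap C$. The second sheaf is the pullback of $\cI_{o,B}$ under the addition map $B\times K\to B$, and it is flat over $K$. A composition series of $\cO_K$ therefore filters it with quotients $t_x^*\cI_{o,B}\boxtimes k(x)$, for $x\in K$. These are IT$^0$ after twisting, because $t>\beta(L|_B)$.
\end{proof}

\subsection{Sums of subvarieties}

For a subvariety $Y\subset A$, let $B_Y$ be the largest abelian subvariety with $Y+B_Y=Y$. The following dimension theorem goes back to Barth and Prasad (see \cite{Deb}). The familiar proof uses generic smoothness, so we include one which is independent of the characteristic.

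\begin{lemm}\label{kneser}
Let $X,Y\subset A$ be subvarieties, let $B=B_{X+Y}$, and let $\pi:A\to A/B$ be the quotient map. Then
$$\dim(X+Y)=\dim B+\dim\pi(X)+\dim\pi(Y).$$
\end{lemm}

\begin{proof}
Passing to $A/B$, we may assume that $B=0$ and $g\geq1$. Put $S=X+Y$ and $r=\dim S<g$. Suppose that $r<\dim X+\dim Y$, so that all fibers of $X\times Y\to S$ have positive dimension.

We first reduce to the case of a divisor. If $r=g-1$, let $W=\{o\}$. Otherwise let $W$ be an integral complete intersection of $r+1$ very ample divisors. In both cases $S'+W=A$ for every subvariety $S'$ of dimension greater than $r$. Since $B_S=0$, we have $\dim(S+E)>r$ for every curve $E\subset A$. Thus $D:=S+W$, whose dimension is at most $g-1$, satisfies
\begin{equation}\label{DE}
D+E=A\quad\text{for every curve }E\subset A.
\end{equation}
In particular $D$ is a prime divisor. Replace $Y$ by $Y+W$. Then $X+Y=D$, and the fibers of $X\times Y\to D$ still have positive dimension, so $\dim X+\dim Y\geq g$. These fibers embed in $X$. If $\dim X+\dim Y>g$, they have dimension at least $2$, and we may replace $X$ by a general hyperplane section without changing $X+Y$. Hence we may assume that $\dim X+\dim Y=g$.

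We use $\ell$-adic cohomology, for a prime $\ell$ invertible in $k$, and trivialize the Tate twists. Choose a basis $e_1,\dots,e_{2g}$ of $H^1(A,\mathbb Q_\ell)$ whose product is the class of a point. Let $u,u':X\times Y\to A$ be the two projections and let $v=u+u'$. Consider the polynomial
$$P(T)=\int_{X\times Y}\prod_{i=1}^{2g}(T\,u^*e_i+v^*e_i).$$
Since $v^*e_i=u^*e_i+u'^*e_i$, the K\"unneth formula gives $P(T)=(T+1)^{2\dim X}P(0)$. As $v$ is not surjective, $P(0)=0$. So $P$ vanishes identically.

We now compute the coefficient of $T^2$. The space $H^{2g-2}(D,\mathbb Q_\ell)$ is spanned by the class of a general point $z\in D$, over which $X\times Y\to D$ is flat. Let $F=u_*[v^{-1}(z)]$, a nonzero effective $1$-cycle. For $\alpha\in H^2(A,\mathbb Q_\ell)$ and $\omega\in H^{2g-2}(A,\mathbb Q_\ell)$ we get
$$\int_{X\times Y}u^*\alpha\cup v^*\omega=\int_F\alpha\cdot\int_D\omega.$$
Expanding the product, we see that the coefficient of $T^2$ in $P$ is
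$$\int_{F\times D}\prod_{i=1}^{2g}(\mathrm{pr}_1^*e_i+\mathrm{pr}_2^*e_i).$$
This is the degree of the addition map $F\times D\to A$, which is positive by (\ref{DE}). We have reached a contradiction.
\end{proof}

\subsection{Orders of vanishing at the origin}

\begin{defn}
For a subvariety $Z\subset A$, let $\tau_L(Z)$ be the supremum of the numbers $\ord_o(s)/n$, taken over all integers $n\geq1$, all line bundles $M\equiv nL$, and all $s\in H^0(A,M)$ with $s|_Z\neq0$.
\end{defn}

This number is finite, since $\ord_o(s)\leq(M\cdot H^{g-1})$ for $H$ very ample. It is homogeneous in $L$, and the definition makes sense for ample $\mathbb Q$-divisor classes. We have $\tau_L(\{o\})=0$, and counting conditions gives
\begin{equation}\label{volume}
\tau_L(A)\geq(L^g)^{1/g}\geq g\,\lambda(L).
\end{equation}
When $L$ is a line bundle, the supremum is unchanged if we only allow $M=L^n$. Indeed, we can multiply a large power $s^j$ by a general section of the basepoint free bundle $L^{nj+2}\otimes M^{-j}$.

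The following construction differentiates a section to arbitrary order, at a cost which does not depend on the order.

\begin{lemm}\label{translate}
Let $T\subset A$ be a finite subscheme with support $\{o\}$, and let $a:A\times T\to A$ be the addition map. Let $L$, $M$ and $H\equiv2L$ be line bundles with $L$ ample, and let $z\in A$. Then $\cN:=\mathrm{pr}_1^*(M\otimes H)\otimes a^*M^{-1}$ has a section $\eta$ which does not vanish at $(z,o)$. Consequently, for $s\in H^0(A,M)$ and a basis $(h_i)$ of $H^0(T,\cO_T)$, we can write
$$\eta\cdot a^*s=\sum_iw_i\otimes h_i,\qquad w_i\in H^0(A,M\otimes H).$$
\end{lemm}

\begin{proof}
The restriction of $\cN$ to $A\times\{o\}$ is $H$, and a composition series of $\cO_T$ exhibits $\cN$ as an iterated extension of copies of $H$. Since $H^1(A,H)=0$, every section of $H$ lifts to $\cN$. It remains to recall that $H$ is basepoint free.
\end{proof}

\begin{lemm}\label{spread}
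Let $L$ be an ample line bundle, $Y\subset A$ a subvariety and $j\geq0$ an integer. If $M\equiv nL$ and $s\in H^0(A,M)$ satisfies $\ord_o(s)>(n+2)\tau_L(Y)+j$, then $\ord_y(s)\geq j+1$ for every $y\in Y$.
\end{lemm}

\begin{proof}
Apply Lemma \ref{translate} with $T=\Spec(\cO_{A,o}/\fm^{j+1})$ and $z=y$. At $(o,o)$, the pullback of $\fm$ under $a$ lies in the sum of its pullbacks under the two projections. Hence $\ord_o(w_i)\geq\ord_o(s)-j>(n+2)\tau_L(Y)$ for all $i$, and so every $w_i$ vanishes on $Y$. As $\eta$ is invertible on $\{y\}\times T$, the section $a^*s$ vanishes on $\{y\}\times T$. This is the assertion.
\end{proof}

\begin{prop}\label{sum}
Let $B\subsetneq A$ be an abelian subvariety, with quotient $\pi:A\to\overline A$ and quotient polarization $\overline L$. Let $Y\subset A$ and $Z\subset\overline A$ be subvarieties with $Y+B=Y$. Then
$$\tau_L\big(Y+\pi^{-1}(Z)\big)\leq\tau_L(Y)+\tau_{\overline L}(Z).$$
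In particular, taking $B=0$, the function $\tau_L$ is subadditive under sums of subvarieties.
\end{prop}

\begin{proof}
After scaling, we may assume that $L$ and $\overline L$ are line bundles. Let $\rho:C\to\overline A$ be as in Subsection \ref{facts}, and fix $c\geq1$ such that $(\rho_*\cO_C)^\vee\otimes\overline L^{\,c}$ is globally generated.

Let $M\equiv nL$ and let $s\in H^0(A,M)$ have $\ord_o(s)>n(\tau_L(Y)+\tau_{\overline L}(Z))$. We must show that $s$ vanishes on $Y+\pi^{-1}(Z)$. Replacing $s$ by a large power, we may assume that
$$\ord_o(s)>(n+2)\tau_L(Y)+j,\qquad\text{where } j=\lfloor(n+c)\tau_{\overline L}(Z)\rfloor.$$

Fix $y\in Y$. By Lemma \ref{spread}, the section $t_y^*s$ has order at least $j+1$ at every point of $B$. Since $B$ is smooth, $t_y^*s$ vanishes along $\cI_B^{j+1}=\pi^*\fm^{j+1}$. The map $\rho^*$ is surjective on $\Pic^0$, so $(t_y^*M)|_C\simeq\rho^*\overline M$ for some $\overline M\equiv n\overline L$. We may thus regard $(t_y^*s)|_C$ as a global section of
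$$\fm^{j+1}\otimes\overline M\otimes\rho_*\cO_C$$
on $\overline A$. Its contraction with any global section of $(\rho_*\cO_C)^\vee\otimes\overline L^{\,c}$ is a section of $\overline M\otimes\overline L^{\,c}$ of order at least $j+1>(n+c)\tau_{\overline L}(Z)$ at the origin. All these contractions therefore vanish on $Z$. By the choice of $c$, the section $t_y^*s$ vanishes on $\rho^{-1}(Z)$.

Hence $s$ vanishes on the set $Y+\rho^{-1}(Z)=Y+B+\rho^{-1}(Z)=Y+\pi^{-1}(Z)$.
\end{proof}

\subsection{Frobenius kernels}

Assume for the moment that $k$ has positive characteristic, and let $q$ be a power of it. Let $F:A\to A^{(q)}$ be the relative $q$-Frobenius. Its kernel is the finite subgroup scheme
$$G_q=\Spec R_q,\qquad R_q:=\cO_{A,o}/\fm^{[q]},$$
where $\fm^{[q]}$ is generated by the $q$-th powers of the elements of $\fm$. We trivialize line bundles near $o$, so that their sections have classes in $R_q$.

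\begin{lemm}\label{socle}
Assume that the class of some $s\in H^0(A,L^n)$ in $R_q$ is nonzero and is annihilated by $\fm$. Then $\beta(L)<(n+2)/q$.
\end{lemm}

\begin{proof}
Let $H\equiv2L$ be any line bundle. Apply Lemma \ref{translate} with $T=G_q$, $M=L^n$ and $z=o$, and restrict to $G_q\times G_q$. We obtain an element
$$\sigma=\sum_iw_i\otimes h_i\in R_q\otimes R_q,\qquad w_i\in H^0(A,L^n\otimes H),$$
which is a unit multiple of $a^*s$. Let $V\subset R_q$ be the linear span of the classes of the $w_i$. We claim that $V=R_q$.

Since $G_q$ is a subgroup scheme and $\fm s=0$ in $R_q$, the element $\sigma$ is annihilated by $a^*\fm$. This generates the ideal of the antidiagonal in $G_q\times G_q$. Hence
$$(h\otimes1)\,\sigma=(1\otimes[-1]^*h)\,\sigma\quad\text{for all }h\in R_q.$$
The right-hand side lies in $V\otimes R_q$, so $V$ is an ideal of $R_q$. The restriction of $\sigma$ to $\{o\}\times G_q$ is $\sum_iw_i(o)h_i$, and it is a unit multiple of $s\neq0$. Thus some $w_i$ is a unit of $R_q$, and the claim follows.

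Therefore $H^0(A,L^n\otimes H)\to R_q$ is surjective for every $H\equiv2L$. In other words, $\cI_{G_q}\otimes L^{n+2}$ is IT$^0$. We have $\cI_{G_q}=F^*\cI_o$ and $F^*L^{(q)}\simeq L^q$. By (1) and (3) of Subsection \ref{facts}, $\beta(L^{(q)})<(n+2)/q$. Finally $\beta(L^{(q)})=\beta(L)$, because $(A^{(q)},L^{(q)})$ is the base change of $(A,L)$ by an automorphism of $k$.
\end{proof}

The next result is our substitute for the method of log canonical centers. The characteristic is again arbitrary.

\begin{prop}\label{frobenius}
Let $L$ be an ample $\mathbb Q$-divisor class on $A$, and let $0<\epsilon_1\leq\cdots\leq\epsilon_g$ be real numbers. Assume that $\tau_L(Z)>\epsilon_{\dim Z}$ for every positive-dimensional subvariety $Z$ containing $o$. Then
$$\beta(L)\leq\frac1{\epsilon_1}+\cdots+\frac1{\epsilon_g}.$$
\end{prop}

\subsection{The proof of Proposition \ref{frobenius}}

By homogeneity we may assume that $L$ is a line bundle. Let $R=\cO_{A,o}$. By descending induction on $d=g,\dots,1$, we choose sections
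$$f_d\in H^0(A,L^{u_d})\quad\text{with}\quad u_d\geq 1,\quad\ord_o(f_d)\geq u_d\epsilon_d,$$
such that the ideals $J_d:=(f_{d+1},\dots,f_g)\subset R$ satisfy $\dim R/J_d=d$ for $0\leq d\leq g$.

Suppose that $f_{d+1},\dots,f_g$ have been chosen. The components of their common zero locus which pass through $o$ have dimension $d$. For each of them, the hypothesis provides a section of a power of $L$ which has the required order at $o$ and does not vanish on that component. After taking powers, these sections belong to a single line bundle $L^{u_d}$. A general linear combination of them will serve as $f_d$.

\medskip
\noindent\emph{Positive characteristic.} Since $k$ is infinite, the maximal ideal of $R/J_d$ has a reduction generated by $d$ elements $y_1,\dots,y_d\in\fm$. So there is an integer $c$, which we take to work for all $0\leq d\leq g$, such that
$$\fm^{c+j}\subset(y_1,\dots,y_d)^j+J_d\quad\text{for all }j\geq1.$$
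For $d=0$ the ideal $(y_1,\dots,y_d)$ is zero. Let $q$ be a power of the characteristic. For $0\neq\xi\in R_q$, put
$$\gamma(\xi):=\max\{j\mid\fm^j\xi\neq0\}.$$
Since $(y_1,\dots,y_d)^{dq+1}\subset\fm^{[q]}$, we have
\begin{equation}\label{loewy}
J_d\,\xi=0\quad\Longrightarrow\quad\gamma(\xi)\leq dq+c.
\end{equation}

We define nonzero elements $\xi_g,\dots,\xi_0$ of $R_q$. Let $\xi_g=1$. Given $\xi_d$, let $a_d\geq0$ be the largest integer with $f_d^{a_d}\xi_d\neq0$, and let $\xi_{d-1}=f_d^{a_d}\xi_d$. Then $J_d\xi_d=0$ for all $d$, so $\gamma_d:=\gamma(\xi_d)$ is at most $dq+c$ by (\ref{loewy}). On the other hand $\fm^{\gamma_{d-1}}f_d^{a_d}\xi_d\neq0$, which gives
$$\gamma_d\geq\gamma_{d-1}+a_du_d\epsilon_d.$$
Put $1/\epsilon_{g+1}=0$. Summing by parts, and using that the $\epsilon_d$ are nondecreasing, we find
\begin{align*}
\sum_{d=1}^ga_du_d&\leq\sum_{d=1}^g\frac{\gamma_d-\gamma_{d-1}}{\epsilon_d}
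\leq\sum_{d=1}^g\gamma_d\Big(\frac1{\epsilon_d}-\frac1{\epsilon_{d+1}}\Big)\\
&\leq\sum_{d=1}^g(dq+c)\Big(\frac1{\epsilon_d}-\frac1{\epsilon_{d+1}}\Big)
=q\sum_{d=1}^g\frac1{\epsilon_d}+\frac c{\epsilon_1}.
\end{align*}

The element $\xi_0$ is the class of the global section $\prod_df_d^{a_d}$, and $\gamma_0\leq c$. As $L^3$ is very ample, $\fm$ is generated by sections of $L^3$. Multiplying $\xi_0$ by a suitable product of $\gamma_0$ such sections gives a nonzero element of $R_q$ annihilated by $\fm$. Lemma \ref{socle} now yields
$$\beta(L)<\sum_{d=1}^g\frac1{\epsilon_d}+\frac1q\Big(\frac c{\epsilon_1}+3c+2\Big).$$
The constant $c$ does not depend on $q$, so we conclude by letting $q\to\infty$.

\medskip
\noindent\emph{Characteristic zero.} The preceding argument used only that $f_1,\dots,f_g$ is a system of parameters at $o$ with $\ord_o(f_d)\geq u_d\epsilon_d$. Spread out $A$, $L$ and the $f_d$ to a polarized abelian scheme over a finitely generated subring of $k$. After localizing, these conditions hold on all geometric fibers.

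Let $t>\sum_d1/\epsilon_d$ be rational, and choose $n$ with $n^2t\in\mathbb Z$. On a geometric fiber of positive characteristic, the sheaf $[n]^*\cI_o\otimes L^{n^2t}$ has no $H^1$. This sheaf is flat over the base, so the same holds on $A$ by semicontinuity. Hence $\beta(L)\leq t$. \qed

\section{The main result}

The assertions about $(N_p)$ follow from the upper bounds on $\beta(L)$ by (2) of Subsection \ref{facts}. For Theorem \ref{simple} one also uses that, when $A$ is simple,
\begin{equation}\label{stirling}
\lambda(L)=\frac{(g!\,h^0(A,L))^{1/g}}{g}>\frac{h^0(A,L)^{1/g}}{e}.
\end{equation}

We recall the proof of the lower bound in Theorem \ref{main}. Let $B$ be an abelian subvariety of dimension $b$ computing $\lambda(L)$, and let $t>\beta(L)$ be rational. For $n$ sufficiently divisible, the sections of $L^{n^2t}$ surject onto $\cO_{A[n]}$, hence onto $\cO_{B[n]}$. Thus $(n^2t)^bh^0(B,L|_B)\geq n^{2b}$. It follows that
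$$\beta(L)\geq h^0(B,L|_B)^{-1/b}=\frac{(b!)^{1/b}}{b\,\lambda(L)}>\frac1{e\,\lambda(L)}.$$

\subsection{When $A$ is simple}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $Z\subset A$ be a subvariety of dimension $d\geq1$, and let $n=\lceil g/d\rceil$. Since $A$ is simple, Lemma \ref{kneser} shows that dimensions add in any sum of subvarieties which is not all of $A$. Hence the sum of $n$ copies of $Z$ is $A$. By Proposition \ref{sum} and (\ref{volume}),
$$\lceil g/d\rceil\,\tau_L(Z)\geq\tau_L(A)\geq g\,\lambda(L).$$
We apply Proposition \ref{frobenius} with $\epsilon_d=\theta g/\lceil g/d\rceil$, where $0<\theta<\lambda(L)$, and let $\theta$ tend to $\lambda(L)$. This gives
$$\beta(L)\leq\frac1{g\,\lambda(L)}\sum_{d=1}^g\Big\lceil\frac gd\Big\rceil\leq\frac{1+H_g}{\lambda(L)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{theta}]
After translating $\Theta$, we may assume that the subgroup scheme $G$ is contained in $\Theta$. Identify $A$ with its dual by means of $\Theta$. Let $f:A'\to A$ be the isogeny dual to $A\to A/G$, and let $M=f^*\cO_A(\Theta)$. Then $A'$ is simple, and $h^0(A',M)$ is the order of $G$.

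By (3) of Subsection \ref{facts}, $f_*\cO_{A'}$ is the Fourier--Mukai transform of $\cO_G$. As line bundles on $G$ are trivial, we get
$$f_*M\simeq\mathrm{pr}_{1*}\,a^*\cO_A(\Theta),$$
where $a:A\times G\to A$ is the addition map. If $s$ is an equation of $\Theta$, every global section of $a^*\cO_A(\Theta)$ is the product of $a^*s$ with a function on $G$. Since $G\subset\Theta$, all these sections vanish on $\{o\}\times G$. So every section of $M$ vanishes on $\ker f$, and $\beta(M)\geq1$. Theorem \ref{simple} gives $\lambda(M)\leq2+\log g$, and we conclude by (\ref{stirling}).
\end{proof}

\subsection{The general case}

When $A$ is not simple, the sums of a subvariety with itself can grow slowly. By Lemma \ref{kneser}, however, what a sum fails to gain in dimension is gained by its stabilizer. We therefore measure a subvariety $Y$ by
$$w(Y):=\dim Y+\dim B_Y.$$

\begin{prop}\label{goodquotient}
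Let $0<\theta<\lambda(L)/2$. There is an abelian subvariety $B\subsetneq A$ such that the quotient polarization $\overline L$ satisfies
$$\tau_{\overline L}(Z)>\theta\dim Z$$
for every positive-dimensional subvariety $Z\subset A/B$.
\end{prop}

\begin{proof}
Consider the subvarieties $Y\subset A$ for which
\begin{equation}\label{cheap}
\tau_L(Y)\leq\theta\,w(Y).
\end{equation}
The origin is one of them. The variety $A$ is not, since $\tau_L(A)\geq g\lambda(L)>2g\theta$ by (\ref{volume}). Choose $Y$ satisfying (\ref{cheap}) with $w(Y)$ maximal, and put $B=B_Y$. Then $B\neq A$. Let $\pi:A\to A/B$ be the quotient map.

Suppose that some subvariety $Z\subset A/B$ of dimension $d\geq1$ has $\tau_{\overline L}(Z)\leq\theta d$. Put
$$X=\pi^{-1}(Z),\qquad Y'=Y+X,\qquad B'=B_{Y'}\supset B,$$
and let $\pi':A\to A/B'$ be the quotient map. Lemma \ref{kneser} gives
$$\dim Y'=\dim B'+\dim\pi'(Y)+\dim\pi'(X)\geq\dim Y+\dim\pi'(X).$$
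Since $\pi'(X)$ is the image of $Z$ under $A/B\to A/B'$, we also have
$$\dim\pi'(X)\geq d-(\dim B'-\dim B).$$
Adding these inequalities, we get $w(Y')\geq w(Y)+d$. By Proposition \ref{sum},
$$\tau_L(Y')\leq\tau_L(Y)+\tau_{\overline L}(Z)\leq\theta\,(w(Y)+d)\leq\theta\,w(Y').$$
So $Y'$ satisfies (\ref{cheap}) and $w(Y')>w(Y)$, contrary to the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the upper bound by induction on $g$. Let $0<\theta<\lambda(L)/2$, and let $B$ be given by Proposition \ref{goodquotient}. Proposition \ref{frobenius}, applied on $A/B$ with $\epsilon_d=\theta d$, gives
$$\beta(\overline L)\leq\frac{H_{\dim A/B}}{\theta}\leq\frac{H_g}{\theta}.$$
If $B\neq0$, then $\dim B<g$ and $\lambda(L|_B)\geq\lambda(L)$, so by induction
$$\beta(L|_B)\leq\frac{2H_{\dim B}}{\lambda(L|_B)}\leq\frac{H_g}{\theta}.$$
Lemma \ref{quotient} now shows that $\beta(L)\leq H_g/\theta$. Letting $\theta$ tend to $\lambda(L)/2$ completes the proof.
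\end{proof}

\begin{rema}\label{limit}
The logarithm enters only through Proposition \ref{frobenius}. Let $A=E^g$, for an elliptic curve $E$, with the product principal polarization, so that $\beta(L)=1$. Each coordinate curve has $\tau_L\leq1$. By Proposition \ref{sum}, a coordinate subvariety $E^d$ has $\tau_L\leq d$. Hence the numbers in Proposition \ref{frobenius} must satisfy $\epsilon_d<d$, and that proposition gives nothing better than $\beta(L)\leq H_g$ on $A$. To reach a constant independent of $g$ in positive characteristic along these lines, one would need more information about the sections $f_d$ than their orders at the origin.
\end{rema}

\end{document}
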